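\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}

\title[Rigidity of partially hyperbolic lattice actions]{A short proof of rigidity for partially hyperbolic lattice actions on $2$-step nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Sandfeldt showed that a smooth action of a higher rank lattice on a $2$-step nilmanifold with one-dimensional derived subgroup is smoothly conjugate to an affine action, provided that it lifts to the universal cover and contains a partially hyperbolic element with one-dimensional center and quasi-isometric strong foliations. We give a short proof of this theorem and of its counterpart on tori. Smoothness comes from a compactness argument with wave front sets, and the affine structure from the density of finite orbits. No rigidity theorem for cocycles or for abelian actions is needed.
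\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $G$ is a connected semisimple Lie group with finite center, all of whose simple factors have real rank at least two, and $\Gamma$ is a lattice in $G$. We refer to $\Gamma$ as a \textbf{higher rank lattice}. The \textbf{Zimmer program} asks how much of Margulis' description of the linear representations of $\Gamma$ survives for smooth actions on closed manifolds. In particular, actions with some hyperbolicity are expected to be algebraic.

For actions on nilmanifolds that lift to the universal cover and contain an Anosov element, this was confirmed by Brown, Rodriguez Hertz and Wang \cite{BRHW}. They construct a continuous semiconjugacy to the linear model. They then obtain its smoothness by applying the theorem of Rodriguez Hertz and Wang \cite{RHW} to a suitable abelian subgroup. When a volume is preserved there are also results on arbitrary manifolds: see \cite{LM} for Anosov lattice actions and \cite{DSVX} for accessible, totally partially hyperbolic actions of $G$.

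Lee and Sandfeldt \cite{LS} treated lattice actions with a single partially hyperbolic element and no given invariant measure. Their argument has three stages. First, Sandfeldt's fibration theorem \cite{S} and the semiconjugacy of \cite{BRHW} present the action as a circle extension of a linear action. Second, a cocycle theorem of Witte Morris and Zimmer, the Avila--Viana invariance principle and an analysis of a higher rank abelian subgroup lead to a topological conjugacy. Third, this conjugacy is shown to be smooth. On non-toral nilmanifolds the third stage uses Zimmer's cocycle superrigidity, a Zariski dense semigroup of partially hyperbolic elements, and the extension of \cite{RHW} to partially hyperbolic actions in \cite{S}. On tori it uses the smooth rigidity theorem of \cite{BRHW}, local rigidity \cite{FM} and Journ\'e's lemma.

Here we keep the continuous semiconjugacy of \cite{BRHW} and replace everything else by one direct argument, which covers both kinds of manifolds.

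\subsection{Main theorems}

A partially hyperbolic diffeomorphism is \textbf{QI} if its stable and unstable leaves are uniformly quasi-isometrically embedded in the universal cover (see Section \ref{ss:PH}). We prove the two main results of \cite{LS}, which are Theorems 1.2 and 1.4 there.

\begin{theorem}\label{thm:nil}
Let $N$ be a simply connected $2$-step nilpotent Lie group with $\dim[N,N]=1$, let $\Lambda\le N$ be a lattice, and let $\alpha$ be a $C^\infty$ action of $\Gamma$ on $X=\Lambda\backslash N$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item some $\alpha(\gamma_0)$ is QI-partially hyperbolic with one-dimensional center, and
\item $\alpha$ lifts to an action of $\Gamma$ on the universal cover.
\end{enumerate}
Then there is a $C^\infty$ diffeomorphism $H$ of $X$ such that $H\alpha(\gamma)H^{-1}$ is affine for all $\gamma\in\Gamma$, and is an automorphism for all $\gamma$ in a subgroup of finite index.
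\end{theorem}

\begin{theorem}\label{thm:torus}
Let $\alpha$ be a $C^\infty$ action of $\Gamma$ on $X=\T^d\times\T$ that satisfies (i) and (ii). Suppose that the induced action on $\Z^{d}\times\Z$ is $\rho\times1$, where $\rho\colon\Gamma\to\GL(d,\Z)$. Then there are a $C^\infty$ diffeomorphism $H$ of $X$ and a homomorphism $\psi\colon\Gamma\to\T$ such that
\[
H\alpha(\gamma)H^{-1}(x,t)=(\rho(\gamma)x,\,t+\psi(\gamma)),\qquad\gamma\in\Gamma.
\]
\end{theorem}

\subsection{The argument and its sources}

Put $f=\alpha(\gamma_0)$, and let $\Phi\colon X\to\T^d$ be the semiconjugacy. Its fibers are one-dimensional, so by Ghys' theorem every point over a rational point has a finite orbit. This forces $f$ to have subexponential growth along its center.

The main step is the smoothness of $\Phi$. To each nonzero covector $\zeta$ we attach the space $R(\zeta)$ of linear coordinates of $\Phi$ that are microlocally smooth at $\zeta$. The single map $f$ shows that $R(\zeta)$ contains all stable or all unstable coordinates. By compactness, only finitely many of these spaces have minimal dimension, so each of those is invariant under a subgroup of finite index. A determinant argument then shows that they contain every coordinate. The same reasoning makes $E^s\oplus E^u$ smooth. Finally, the lifts to $E^s\oplus E^u$ of the constant vector fields, together with one vertical field, span a nilpotent Lie algebra. This gives the smooth conjugacy at once.

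Beyond textbook facts we quote four results, all stated in Section \ref{s:prelim}: Margulis' complete reducibility theorem, Ghys' theorem, the semiconjugacy theorem of \cite{BRHW}, and Katok's closing lemma. No result of \cite{LS} or \cite{S} is assumed.

Several ideas are borrowed. Starting from $\Phi$, and using finiteness of the action on an invariant fiber, is taken from \cite{LS}. Lemma \ref{l:hyp} follows the first step of \cite{S}, which builds on Franks' construction \cite{F}. Dense finite orbits were combined with Margulis' theorem by Hurder \cite{Hu}. Wave front sets were applied to rigidity by Fisher, Kalinin and Spatzier \cite{FKS}, after Rauch and Taylor \cite{RT}. Lemma \ref{l:WF} is an estimate of a known type (compare \cite{GL}), and we prove it by the method of Baladi and Tsujii \cite{BT}. Cawley \cite{C} and Gorodnik, Hitchman and Spatzier \cite{GHS} showed, by other means and in other settings, that non-commuting hyperbolic elements can force a conjugacy to be smooth. Homogeneous structures are built from dynamically defined vector fields in \cite{KS}. The step that we have not seen elsewhere is the finiteness argument in Proposition \ref{p:reg}.

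\section{Preliminaries and reductions}\label{s:prelim}

\subsection{Higher rank lattices}

Subgroups of finite index in $\Gamma$ are lattices in $G$, so the following theorems apply to them too.

\begin{theorem}[Margulis {\cite[Theorem IX.6.15]{M}}]\label{t:margulis}
The image of a finite-dimensional real representation of $\Gamma$ has a Zariski closure with semisimple identity component. In particular, the representation is completely reducible.
\end{theorem}

Consequently every affine action of $\Gamma$ on a finite-dimensional real space has a fixed point, and every homomorphism $\Gamma\to\R$ is zero.

\begin{theorem}[Ghys \cite{Gh}]\label{t:ghys}
Every action of $\Gamma$ on the circle by $C^1$ diffeomorphisms has finite image.
\end{theorem}

Both theorems are usually stated for irreducible lattices. The general case follows because $\Gamma$ has a subgroup of finite index generated by finitely many pairwise commuting irreducible higher rank lattices.

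\begin{theorem}[Brown--Rodriguez Hertz--Wang \cite{BRHW}]\label{t:BRHW}
Let $\alpha$ be an action of $\Gamma$ by homeomorphisms of a closed connected smooth manifold $X$, and suppose that it lifts to the universal cover. Let $\pi\colon X\to\T^d$ be continuous and surjective on fundamental groups. Suppose that $\pi_*\alpha(\gamma)_*=\rho(\gamma)\pi_*$ for a homomorphism $\rho\colon\Gamma\to\GL(d,\Z)$ whose image contains a hyperbolic matrix. Then there is a continuous $h\colon X\to\T^d$, homotopic to $\pi$, with $h\alpha(\gamma)=\rho(\gamma)h$ for all $\gamma$ in a subgroup $\Gamma_1$ of finite index.
\end{theorem}

This is \cite[Theorem 3.2]{BRHW} for a toral target. Its technical hypotheses concern only $G$, $\Gamma$ and $\rho$, and are derived from the existence of a hyperbolic matrix in \cite[Section 7]{BRHW}. The theorem says nothing about the fibers or the differentiability of $h$.

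\subsection{Compact nilmanifolds}

In the setting of either main theorem, exponential coordinates identify the universal cover $N$ with $\R^d\times\R$, with product
\[
(v,t)(v',t')=\bigl(v+v',\,t+t'+\tfrac12\omega(v,v')\bigr).
\]
Here $\omega$ is an alternating form, which is zero for the torus. We choose the coordinates so that $\pi(v,t)=v$ maps $\Lambda$ onto $\Z^d$, and write $\pi\colon X\to\T^d$ also for the induced map. We use a left-invariant Riemannian metric. An \textbf{affine map} of $X$ is a map $\Lambda g\mapsto\Lambda L(g)g_0$, where $L$ is an automorphism of $N$ with $L\Lambda=\Lambda$. By Malcev's theorem, an isomorphism between lattices in simply connected nilpotent Lie groups extends uniquely to the groups \cite[Chapter II]{R}.

The lifted action $\tilde\alpha$ therefore determines automorphisms $L_\gamma$ of $N$ by $\tilde\alpha(\gamma)(\lambda x)=L_\gamma(\lambda)\tilde\alpha(\gamma)x$, $\lambda\in\Lambda$. They preserve $0\times\R$ and its lattice $\Lambda\cap(0\times\R)$. So
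\[
L_\gamma(v,t)=(\rho(\gamma)v,\ \pm t+\ell_\gamma(v)),
\]
with $\ell_\gamma$ linear and $\rho\colon\Gamma\to\GL(d,\Z)$ a homomorphism. We write
\[
f=\alpha(\gamma_0),\qquad F=\tilde\alpha(\gamma_0),\qquad A=\rho(\gamma_0).
\]
Let $V^s$ and $V^u$ be the sums of the generalized eigenspaces of $A$ for the eigenvalues of modulus less than $1$ and greater than $1$.

\subsection{Partially hyperbolic diffeomorphisms}\label{ss:PH}

As in \cite{LS}, \textbf{partial hyperbolicity} is meant in the absolute sense. There are a continuous $Df$-invariant splitting $TX=E^s\oplus E^c\oplus E^u$, an integer $n\geq1$ and constants $\tau_s<1<\tau_u$ such that
\[
\norm{Df^nv^s}<\tau_s<\norm{Df^nv^c}<\tau_u<\norm{Df^nv^u}
\]
for all unit vectors $v^*\in E^*$. Put $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$. The stable and unstable foliations are $W^s$ and $W^u$, and their lifts to $N$ are $\tilde W^s$ and $\tilde W^u$. The \textbf{QI} condition says that distance within a lifted leaf is at most a fixed multiple of distance in $N$.

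We replace $\gamma_0$ by a power so that, for some $\tau>1$,
\begin{equation}\label{e:gap}
\norm{Df|_{E^{cs}}}<\tau<\norm{Df^{-1}|_{E^u}}^{-1},
\end{equation}
and so that the analogous inequalities hold for $f^{-1}$, with its own constant. By the unstable manifold theorem \cite{HPS},
\begin{equation}\label{e:Wu}
y\in\tilde W^u(x)\iff\dist(F^{-n}x,F^{-n}y)=O(\tau^{-n})\quad(n\to+\infty).
\end{equation}

\begin{theorem}[Katok {\cite[Sections 3 and 4]{K}}]\label{t:katok}
If a $C^2$ diffeomorphism of a closed manifold has an ergodic invariant probability measure with no zero Lyapunov exponent, then it has a hyperbolic periodic point.
\end{theorem}

\subsection{Wave front sets}

Let $u$ be a continuous function on a manifold. A nonzero covector $(x_0,\xi_0)$ lies outside the \textbf{wave front set} $\WF(u)$ if, in a chart, there is a smooth cutoff $\chi$ with $\chi(x_0)\ne0$ such that $\widehat{\chi u}$ decays faster than every power in an open cone containing $\xi_0$. For vector-valued $u$ one takes the union over the components.

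We need only the basic properties \cite[Sections 8.1 and 8.2]{Ho}. The set $\WF(u)$ is closed and conic, and is natural under diffeomorphisms. It is empty exactly when $u$ is smooth. It is unchanged when $u$ is multiplied by a nowhere vanishing smooth function, and $\WF(u+u')\subset\WF(u)\cup\WF(u')$. We write $E^\perp\subset T^*X$ for the annihilator of a subbundle $E\subset TX$.

\subsection{Reduction to an extension of a linear action}

The QI condition is used only in the next lemma.

\begin{lemma}\label{l:hyp}
The matrix $A$ is hyperbolic, with $\dim V^s=\dim E^s$ and $\dim V^u=\dim E^u$. There is a continuous $\tilde\Phi\colon N\to\R^d$ such that $\tilde\Phi-\pi$ is $\Lambda$-periodic and
\begin{equation}\label{e:equiv}
\tilde\Phi\circ\tilde\alpha(\gamma)=\rho(\gamma)\circ\tilde\Phi\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
For $*=s,u$, it maps $\tilde W^*(x)$ injectively onto an open subset of $\tilde\Phi(x)+V^*$.
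\end{lemma}

\begin{proof}
Write $F(x)=L_{\gamma_0}(x)b(x)$. The map $b\colon N\to N$ is $\Lambda$-periodic, hence bounded. For $x,y\in N$ put $(v_n,t_n)=(F^nx)^{-1}F^ny$. The group law gives
\begin{equation}\label{e:rec}
v_{n+1}=Av_n+O(1),\qquad |t_{n+1}|\le|t_n|+O(1+|v_n|).
\end{equation}
Let $P$ be the spectral projection of $A$ onto $V^u$, and set
\[
\Psi=\lim_{n\to\infty}A^{-n}P\pi F^n=P\pi+\sum_{n\ge0}A^{-n-1}P\pi\circ b\circ F^n .
\]
Then $\Psi$ is continuous, $\Psi-P\pi$ is bounded, and $\Psi F=A\Psi$. If $\Psi(x)=\Psi(y)$, then $Pv_n$ is bounded. By \eqref{e:rec}, $(I-P)v_n$ grows at most polynomially, and therefore so do $t_n$ and $\dist(F^nx,F^ny)$. For distinct points of an unstable leaf, QI makes this distance grow exponentially. Thus $\Psi$ is injective on unstable leaves, and invariance of domain gives $\dim V^u\ge\dim E^u$. Using $F^{-1}$ we get $\dim V^s\ge\dim E^s$. Since $\dim E^s+\dim E^u=d$, the first assertion follows.

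The group $\Gamma$ acts affinely on $\pi+C^0(X,\R^d)$ by $\gamma\cdot\Theta=\rho(\gamma)\Theta\tilde\alpha(\gamma)^{-1}$. This space contains a lift $\tilde h$ of the map from Theorem \ref{t:BRHW}. For $\gamma\in\Gamma_1$, the difference $\gamma\cdot\tilde h-\tilde h$ takes values in $\Z^d$, so it is constant. Hence $\Gamma_1$ preserves $\tilde h+\R^d$, and fixes a point there by Theorem \ref{t:margulis}. Let $\tilde\Phi$ be the barycenter of the finite $\Gamma$-orbit of that point. It satisfies \eqref{e:equiv}.

Since $\tilde\Phi-\pi$ is bounded, $P\tilde\Phi=\lim A^{-n}P\tilde\Phi F^n=\Psi$. So $\tilde\Phi$ is injective on $\tilde W^u(x)$. For $y\in\tilde W^u(x)$, uniform continuity gives $A^{-n}(\tilde\Phi(y)-\tilde\Phi(x))\to0$, that is, $\tilde\Phi(y)\in\tilde\Phi(x)+V^u$. The image is open by invariance of domain. Stable leaves are treated in the same way.
\end{proof}

Let $\Phi\colon X\to\T^d$ be the induced map. Its fibers over points of $\mathbb Q^d/\Z^d$ will be called \textbf{rational fibers}.

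\section{Topological structure: Fibers and finite orbits}

In this section we show that finite $\Gamma$-orbits are dense, and deduce that $f$ has subexponential growth along $E^c$.

\begin{lemma}\label{l:fibers}
The map $\Phi$ is open and onto. Each fiber is a finite disjoint union of $C^1$ embedded circles tangent to $E^c$.
\end{lemma}

\begin{proof}
For nearby $x,y\in N$ let $w(x,y)=\exp_x^{-1}y$, using the Riemannian exponential. We first prove the following statement.
\begin{itemize}
\item[$(*)$] If $x_k\ne y_k$ both tend to $x$ and $\tilde\Phi(x_k)=\tilde\Phi(y_k)$, then every limit direction of $w(x_k,y_k)$ lies in $E^c_x$.
\end{itemize}
Suppose not. Pass to a subsequence and, if necessary, replace $F$ by $F^{-1}$. Then the components of $w(x_k,y_k)$ satisfy $|w^u|\ge\kappa|w^{cs}|$ for a fixed $\kappa>0$. We have $w(Fx,Fy)=DF\,w(x,y)+O(|w(x,y)|^2)$. By \eqref{e:gap} there is thus a small $\delta>0$ such that, for pairs at distance at most $\delta$, applying $F$ preserves this cone condition and multiplies $|w^u|$ by at least $\tau$.

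Let $n_k$ be the first time at which $\dist(F^{n}x_k,F^{n}y_k)>\delta$. Then $n_k\to\infty$ and
\[
\dist(F^{n_k-j}x_k,F^{n_k-j}y_k)\le C\tau^{-j},\qquad0\le j\le n_k.
\]
Move the pairs $(F^{n_k}x_k,F^{n_k}y_k)$ into a compact set by deck transformations, and take a limit $(x',y')$. Then $x'\ne y'$ and $\tilde\Phi(x')=\tilde\Phi(y')$, while $y'\in\tilde W^u(x')$ by \eqref{e:Wu}. This contradicts Lemma \ref{l:hyp} and proves $(*)$.

Now take smooth coordinates $(z,t)\in\R^d\times\R$ near a point $x$, with $\partial_t$ spanning $E^c_x$. By $(*)$, the map $(z,t)\mapsto(\tilde\Phi(z,t),t)$ is injective near $x$. By invariance of domain it is a homeomorphism onto an open set. So $\Phi$ is open, hence onto, and its fibers are locally graphs of continuous functions $t\mapsto z(t)$. By $(*)$ again, such a graph is differentiable and tangent to $E^c$ at each point. It is $C^1$ because $E^c$ is continuous. The fibers are therefore compact one-dimensional $C^1$ submanifolds.
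\end{proof}

\begin{lemma}\label{l:finite}
The union of the rational fibers is dense in $X$. Each rational fiber is fixed pointwise by a subgroup of finite index in $\Gamma$, and in particular by a positive power of $f$.
\end{lemma}

\begin{proof}
Density holds because $\Phi$ is open. A rational point has a finite $\rho$-orbit, so a subgroup of finite index preserves each circle in the fiber over it. Apply Theorem \ref{t:ghys} to each of these circles.
\end{proof}

We call a vector bundle on which $f$ acts \textbf{neutral} if $\frac1n\log\norm{f^nv}\to0$ as $n\to\pm\infty$, uniformly over its unit vectors $v$.

\begin{lemma}\label{l:neutral}
The bundle $E^c$ is neutral.
\end{lemma}

\begin{proof}
Since $A$ is hyperbolic, its periodic points in $\T^d$ are rational. So every periodic point of $f$ lies on a rational fiber, and by Lemma \ref{l:finite} it is not hyperbolic. By Theorem \ref{t:katok}, the center exponent $\int\log\norm{Df|_{E^c}}\,d\mu$ vanishes for every ergodic $f$-invariant probability measure $\mu$. The Birkhoff averages of the continuous function $\log\norm{Df|_{E^c}}$ therefore tend to zero uniformly.
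\end{proof}

\section{Smooth rigidity: A regularity criterion}

The results of this section hold on any closed manifold $X$; put $m=\dim X$. The first locates the singularities of a solution to a twisted cohomological equation over one diffeomorphism. The second uses the group to remove them.

\subsection{One diffeomorphism}

\begin{lemma}\label{l:WF}
Let $f$ be a $C^\infty$ partially hyperbolic diffeomorphism with neutral center. Let $B$ be a smooth square-matrix-valued function on $X$. Suppose that the operator $Tw=B\cdot(w\circ f)$ satisfies $\norm{T^nw}_\infty\le C\theta^n\norm{w}_\infty$ for all $n\ge0$, with $\theta<1$. If $u$ is continuous and $u-Tu$ is smooth, then $\WF(u)\subset(E^{cs})^\perp$.
\end{lemma}

The reason is that $T^n$ shrinks amplitudes exponentially, while away from $(E^{cs})^\perp$ it raises frequencies only subexponentially.

\begin{proof}
\textit{Frequency decomposition.}
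Fix $(x_0,\xi_0)\notin(E^{cs})^\perp$. Choose finitely many small charts and smooth functions $\chi_i$, compactly supported in them, with $\sum\chi_i^2=1$ and $\chi_1(x_0)\neq0$. Choose smooth functions $\psi_i$ on $\R^m\setminus0$, homogeneous of degree zero, such that $\psi_1=1$ near $\xi_0$ and, for all $x\in\supp\chi_i$,
\[
\psi_i=0\ \text{ near }(E^{cs}_x)^\perp\setminus0,\qquad\psi_i=1\ \text{ near }(E^u_x)^\perp\setminus0.
\]
This is possible because the two annihilators are continuous and meet only in zero. Take a smooth $\beta$, supported in $\{\frac12\le|\xi|\le2\}$, with $\sum_{j\in\Z}\beta(2^{-j}\xi)=1$ for $\xi\ne0$. Using the $i$-th chart, define $P_{ij}w$ on $\R^m$ by
\[
\widehat{P_{ij}w}(\xi)=\psi_i(\xi)\beta(2^{-j}\xi)\,\widehat{\chi_iw}(\xi).
\]
The convolution kernels of these multipliers have $L^1$ norms independent of $j$, so $\norm{P_{ij}w}_\infty\le C\norm w_\infty$. Hence
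\[
M_j=\max_i\,\sup_{l\ge j}\norm{P_{il}u}_\infty
\]
is bounded and non-increasing in $j\in\Z$.

It suffices to show that $M_j=O(2^{-Kj})$ for every $K>0$. Indeed, $\sum_{j\ge0}P_{1j}u$ is then smooth by Bernstein's inequality. Its difference from $\chi_1u$ has a bounded Fourier transform that vanishes for large $\xi$ in a cone about $\xi_0$. So $(x_0,\xi_0)\notin\WF(u)$.

\smallskip
\textit{Transport of frequencies.}
Fix $K$, and choose $\varepsilon>0$ with $2^{K\varepsilon}\theta<1$. Consider
\begin{equation}\label{e:range}
x\in\supp\chi_i,\qquad f^nx\in\supp\chi_k,\qquad\xi\in\supp\psi_i,\qquad2^{j-1}\le|\xi|\le2^{j+1},
\end{equation}
and put $\xi'=\xi\circ(D_xf^n)^{-1}$. The restriction of $\xi$ to $E^{cs}$ has norm at least $c|\xi|$. By neutrality, the restriction of $\xi'$ to $E^{cs}$ has norm at least $2^{-o(n)}|\xi|$. Its restriction to $E^u$ is exponentially small compared with $|\xi|$. So the direction of $\xi'$ tends uniformly to $(E^u)^\perp$ as $n\to\infty$.

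Put $a=\lceil\varepsilon n\rceil$ and $b=b_0n$, where $b_0$ is an integer with $2^{b_0}>\norm{Df^{-1}}$. For all large $n$ we have $2^{j-a}<|\xi'|<2^{j+b}$, and thus the function
\[
r_k(\eta)=\psi_k(\eta)\sum_{l=j-a}^{j+b}\beta(2^{-l}\eta)
\]
equals $1$ near $\xi'$. After rescaling frequencies by $2^{-j}$, neither $r_k$ nor the compact set \eqref{e:range} depends on $j$. So there is $c_n>0$, independent of $j$, such that
\begin{equation}\label{e:phase}
|\eta\circ D_xf^n-\xi|\ge c_n(|\xi|+|\eta|)\qquad\text{whenever \eqref{e:range} holds and }r_k(\eta)\ne1.
\end{equation}

\smallskip
\textit{A recursive inequality.}
Let $j\ge0$. Write $r(D)$ for the Fourier multiplier with symbol $r$, and split $u=u'+u''$, where
\[
u'=\sum_k\chi_k\sum_{l=j-a}^{j+b}P_{kl}u,\qquad u''=\sum_k\chi_k\,(1-r_k)(D)(\chi_ku).
\]
We apply $P_{ij}$ to the three terms of $u=(u-T^nu)+T^nu'+T^nu''$. The first is smooth, so it contributes $O_n(2^{-Kj})$. The second contributes at most $C\theta^n(a+b+1)M_{j-a}$, with $C$ independent of $n$ and $j$. For the third, write $T^nw=B_n\cdot(w\circ f^n)$. Parseval's formula gives
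\[
\widehat{\chi_iT^nu''}(\xi)=(2\pi)^{-m}\sum_k\int I_k(\xi,\eta)\,(1-r_k(\eta))\,\widehat{\chi_ku}(\eta)\,d\eta,
\]
where
\[
I_k(\xi,\eta)=\int e^{\sqrt{-1}\,(\eta\cdot f^nx-\xi\cdot x)}\chi_i(x)\chi_k(f^nx)B_n(x)\,dx .
\]
For the frequencies in \eqref{e:phase}, integration by parts \cite[Theorem 7.7.1]{Ho} shows that $I_k$ decays faster than every power of $|\xi|+|\eta|$, uniformly in $j$. Since $\widehat{\chi_ku}$ is bounded, integrating in $\eta$ and then in $\xi$ gives $\norm{P_{ij}T^nu''}_\infty=O_n(2^{-Kj})$. Altogether,
\[
\norm{P_{ij}u}_\infty\le C\theta^n(a+b+1)M_{j-a}+C_n2^{-Kj}.
\]
The right side is non-increasing in $j$, so it also bounds $M_j$. By the choice of $\varepsilon$, we can fix $n$ so large that $C\theta^n(a+b+1)2^{Ka}\le\frac12$. Then
\[
2^{Kj}M_j\le\tfrac12\,2^{K(j-a)}M_{j-a}+C_n\qquad(j\ge0),
\]
and $2^{Kj}M_j$ is bounded by induction.
\end{proof}

\subsection{The whole group}

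\begin{proposition}\label{p:reg}
Let $\Gamma$ act smoothly on $X$, with $f=\alpha(\gamma_0)$ partially hyperbolic. Suppose that the action extends to one by smooth automorphisms of a trivializable line bundle $\mathcal L\to X$, and that $E^c$ and $\mathcal L$ are neutral. Let $U$ be a finite-dimensional real representation of $\Gamma$ on which $\gamma_0$ is hyperbolic. Let $s$ be a linear map from $U$ to the continuous sections of $\mathcal L$ such that
\begin{equation}\label{e:mod}
\gamma_*s(w)-s(\gamma w)\ \text{ is smooth for all }\gamma\in\Gamma,\ w\in U.
\end{equation}
Then every $s(w)$ is smooth.
\end{proposition}

\begin{proof}
Trivialize $\mathcal L$, and let $U=U^s\oplus U^u$ be the hyperbolic splitting for $\gamma_0$. The element $\gamma_0^{-1}$ acts on sections by $\varphi\mapsto c\cdot(\varphi\circ f)$, with $c$ smooth. By \eqref{e:mod}, $s(w)-c\cdot(s(\gamma_0w)\circ f)$ is smooth. Regard $s|_{U^s}$ as a function $u\colon X\to(U^s)^*$. Since $\mathcal L$ is neutral, Lemma \ref{l:WF} applies to $u$ with $B=c\,(\gamma_0|_{U^s})^*$. Together with the same argument for $\gamma_0^{-1}$, this gives
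\begin{equation}\label{e:half}
\WF(s(w))\subset(E^{cs})^\perp\ \ (w\in U^s),\qquad\WF(s(w))\subset(E^{cu})^\perp\ \ (w\in U^u).
\end{equation}

For $\zeta$ in the compact space $S^*X$ of cotangent rays, define the linear subspace
\[
R(\zeta)=\{w\in U:\ \zeta\notin\WF(s(w))\}.
\]
These subspaces have three properties.
\begin{enumerate}[label=(\alph*)]
\item $R(\zeta)$ contains $U^s$ or $U^u$, by \eqref{e:half} and because $E^{cs}+E^{cu}=TX$.
\item $R(\gamma\zeta)=\gamma R(\zeta)$, by \eqref{e:mod}.
\item $R(\zeta')\supset R(\zeta)$ for all $\zeta'$ near $\zeta$. To see this, take a basis of $R(\zeta)$ and use that wave front sets are closed.
\end{enumerate}
By (c) and compactness, there are $\zeta_1,\dots,\zeta_r$ such that every $R(\zeta)$ contains some $R(\zeta_i)$. If $R(\zeta)$ has minimal dimension, it equals that $R(\zeta_i)$. So there are only finitely many subspaces $R(\zeta)$ of minimal dimension, and by (b) they are permuted by $\Gamma$.

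Let $R$ be one of them. Its stabilizer $\Gamma'$ has finite index, so the homomorphism $\gamma\mapsto\log|\det(\gamma|_{U/R})|$ vanishes on $\Gamma'$. Choose $k\ge1$ with $\gamma_0^k\in\Gamma'$. By (a), the eigenvalues of $\gamma_0^k$ on $U/R$ lie all inside or all outside the unit circle. This forces $R=U$. By minimality, $R(\zeta)=U$ for every $\zeta$, so every $\WF(s(w))$ is empty.
\end{proof}

\section{Smooth rigidity: The affine structure}

We return to the setting of Theorems \ref{thm:nil} and \ref{thm:torus}. Two applications of Proposition \ref{p:reg} will provide a smooth frame on $X$ whose linear span is a $\Gamma$-invariant Lie algebra.

\subsection{Smoothness of the fibration}

\begin{lemma}\label{l:submersion}
The map $\Phi$ is a $C^\infty$ circle bundle with $\ker D\Phi=E^c$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{p:reg} to $\mathcal L=X\times\R$ with the trivial action on $\R$, to the dual $U=(\R^d)^*$ of $\rho$, and to $s(w)=w\circ(\tilde\Phi-\pi)$. Condition \eqref{e:mod} follows from \eqref{e:equiv}, since $\pi$ and $\tilde\alpha(\gamma)$ are smooth. Thus $\Phi$ is smooth.

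By Lemmas \ref{l:hyp} and \ref{l:fibers}, $D\Phi$ maps $E^s$, $E^c$ and $E^u$ into $V^s$, $0$ and $V^u$. Let $J(x)$ be the absolute Jacobian of $D_x\Phi\colon E^u_x\to V^u$. It is continuous, and positive at regular points of $\Phi$. Let $W^u_1(x)$ be the open unit ball about $x$ in its unstable leaf. The identity $\Phi=A^n\Phi f^{-n}$ and bounded distortion of $f^{-n}$ along unstable leaves give a uniform $C$ such that
\[
J(y)\,J(f^{-n}x)\le C\,J(x)\,J(f^{-n}y),\qquad y\in W^u_1(x),\ n\ge0.
\]
By Sard's theorem, $\Phi$ has a regular value. If the backward $A$-orbit of $\Phi(x)$ is dense, then along a subsequence $f^{-n}x$ and $f^{-n}y$ converge to one regular point. Hence $J(y)\le CJ(x)$. Such $x$ are dense, because $A$ is ergodic and $\Phi$ is open. By continuity, $J(y)\le CJ(x)$ for all $x$ and all $y\in W^u_1(x)$.

If $J(x)=0$, then $J$ vanishes on $W_1^u(x)$. The image under $\tilde\Phi$ of a lift of this ball then has measure zero in a translate of $V^u$. But that image is open, by Lemma \ref{l:hyp} and invariance of domain. So $D\Phi(E^u)=V^u$ everywhere, and likewise $D\Phi(E^s)=V^s$. Thus $\Phi$ is a submersion and hence a fiber bundle. Its fibers are connected because it is surjective on fundamental groups.
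\end{proof}

In particular, $E^c$ is a smooth $\Gamma$-invariant line bundle. It is trivializable because $X$ and $\T^d$ are orientable. We call its sections \textbf{vertical}.

\subsection{An invariant Lie algebra of vector fields}

For $v\in\R^d$, let $\sigma(v)$ be the continuous vector field in $E^s\oplus E^u$ with $D\Phi(\sigma(v))=v$.

\begin{lemma}\label{l:horizontal}
Each $\sigma(v)$ is smooth, and $\alpha(\gamma)_*\sigma(v)=\sigma(\rho(\gamma)v)$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $x$ lie on a rational fiber. Its stabilizer $\Gamma_x$ has finite index. By Theorem \ref{t:margulis}, $E^c_x$ has a $\Gamma_x$-invariant complement in $T_xX$. Some power of $f$ fixes the fiber pointwise. Its derivative at $x$ is the identity on $E^c_x$ and is hyperbolic on $E^s_x\oplus E^u_x$. Therefore $E^s_x\oplus E^u_x$ is the unique $\Gamma_x$-invariant complement of $E^c_x$. This description is $\Gamma$-equivariant. By density and continuity, $\Gamma$ preserves $E^s\oplus E^u$, and the formula follows.

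Now choose smooth lifts $\sigma_0(v)$ of the constant fields, depending linearly on $v$. Apply Proposition \ref{p:reg} with $\mathcal L=E^c$, $U=\R^d$ and $s=\sigma-\sigma_0$.
\end{proof}

\begin{lemma}\label{l:vertical}
There is a smooth, nowhere vanishing vertical field $Z$ such that, for all $v,w\in\R^d$ and $\gamma\in\Gamma$,
\[
[\sigma(v),Z]=0,\qquad[\sigma(v),\sigma(w)]\in\R Z,\qquad\alpha(\gamma)_*Z\in\R Z.
\]
\end{lemma}

\begin{proof}
Let $\mathfrak z$ be the real span of the fields $[\sigma(v),\sigma(w)]$, and let $\mathfrak z'=\mathfrak z+[\sigma(\R^d),\mathfrak z]$. Both are finite-dimensional $\Gamma$-invariant spaces of vertical fields. By Lemma \ref{l:finite}, restriction to some finite union of rational fibers is injective on $\mathfrak z'$. Choose $k\ge1$ such that $f^k$ fixes these fibers and $S=\Phi^{-1}(0)$ pointwise. Then $f^k_*$ is the identity on $\mathfrak z'$. For $Y\in\mathfrak z$ we get
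\[
[\sigma(v),Y]=f^k_*[\sigma(v),Y]=[\sigma(A^kv),Y].
\]
Since $A^k-I$ is invertible, $[\sigma(\R^d),\mathfrak z]=0$. By the Jacobi identity, $\sigma(\R^d)\oplus\mathfrak z$ is a Lie algebra in which $\mathfrak z$ is central.

Let $\phi_v$ be the time-one map of $\sigma(v)$. It covers translation by $v$, and
\begin{equation}\label{e:flows}
\alpha(\gamma)\phi_v\alpha(\gamma)^{-1}=\phi_{\rho(\gamma)v}.
\end{equation}
For $p\in\Z^d$ the map $\phi_p$ preserves $S$. Taking $\gamma=\gamma_0^k$ therefore gives
\begin{equation}\label{e:hol}
\phi_{A^kp}\circ\phi_p^{-1}=\mathrm{id}\quad\text{on }S.
\end{equation}

\textit{Case 1: $\mathfrak z\neq0$.} Choose $p,q\in\Z^d$ such that $Z=[\sigma((A^k-I)p),\sigma(q)]$ is not identically zero. Since brackets are central, the commutator of $\phi_{A^kp}\circ\phi_p^{-1}$ with $\phi_q$ is the time-one map of $\pm Z$. By \eqref{e:hol}, it is the identity on $S$. A vector field on a circle with this property vanishes either everywhere or nowhere. The maps $\phi_v$ preserve $Z$ and carry $S$ onto all the fibers, so $Z$ vanishes nowhere on $X$. Any $Y\in\mathfrak z$ is then $\varphi Z$ for a smooth function $\varphi$. As $Y$ commutes with $Z$ and with every $\sigma(v)$, the function $\varphi$ is constant. Hence $\mathfrak z=\R Z$, as required.

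\textit{Case 2: $\mathfrak z=0$.} Now $\phi$ is an action of $\R^d$. By \eqref{e:hol}, $\Z^d$ acts on $S$ through the finite group $\Z^d/(A^k-I)\Z^d$. The action of $\Gamma$ on $S$ is finite and normalizes this one, so together they generate a finite group. Let $Z_0$ be a unit vector field on $S$ for a smooth metric invariant under that group. The maps $\phi_v$ preserve an orientation of $E^c$, so $(\phi_p)_*Z_0=Z_0$ for $p\in\Z^d$. Thus $Z_0$ extends uniquely to a smooth $\phi$-invariant vertical field $Z$ on $X$. Finally $\alpha(\gamma)_*Z_0=\pm Z_0$, and \eqref{e:flows} gives $\alpha(\gamma)_*Z=\pm Z$.
\end{proof}

\subsection{The conjugacy}

\begin{proof}[Proof of Theorems \ref{thm:nil} and \ref{thm:torus}]
By Lemmas \ref{l:horizontal} and \ref{l:vertical}, $\mathfrak n'=\sigma(\R^d)\oplus\R Z$ is a $\Gamma$-invariant nilpotent Lie algebra of smooth vector fields. Evaluation at any point $x$ is an isomorphism from $\mathfrak n'$ onto $T_xX$. Since $X$ is compact and connected, $\mathfrak n'$ integrates to a transitive, locally free right action of the corresponding simply connected group $N'$. Fix $x_0\in\Phi^{-1}(0)$, with stabilizer $\Lambda'$. Then $\Lambda'$ is a lattice in $N'$, and $\Lambda'g\mapsto x_0g$ is a diffeomorphism $\Lambda'\backslash N'\to X$.

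The automorphism $\alpha(\gamma)_*$ of $\mathfrak n'$ integrates to an automorphism $a_\gamma$ of $N'$, and $\alpha(\gamma)(xg)=(\alpha(\gamma)x)\,a_\gamma(g)$. Choose $g_\gamma$ with $\alpha(\gamma)x_0=x_0g_\gamma$. Then
\[
\alpha(\gamma)(x_0g)=x_0\bigl(g_\gamma a_\gamma(g)g_\gamma^{-1}\bigr)g_\gamma .
\]
This formula shows that the automorphism in parentheses maps $\Lambda'$ onto itself. So $\alpha(\gamma)$ is affine on $\Lambda'\backslash N'$. If $\gamma$ fixes $x_0$, we may take $g_\gamma=e$, and $\alpha(\gamma)$ is an automorphism. By Lemma \ref{l:finite}, such $\gamma$ form a subgroup of finite index.

By Malcev's theorem, the isomorphism $\Lambda'\cong\pi_1(X,x_0)\cong\Lambda$ extends to an isomorphism $N'\to N$. The composite $H\colon X\to\Lambda'\backslash N'\to\Lambda\backslash N$ is the conjugacy required in Theorem \ref{thm:nil}.

On the torus, this $H$ induces the identity on the fundamental group. So the affine map $H\alpha(\gamma)H^{-1}$ has linear part $\rho(\gamma)\times1$. Moreover $\Phi(x_0\exp(\sigma(v)+tZ))=v$ modulo $\Z^d$, so $\Phi H^{-1}$ is a homomorphism of tori. It is homotopic to $\pi$, hence equal to $\pi$. Equivariance of $\Phi$ now gives $H\alpha(\gamma)H^{-1}(x,t)=(\rho(\gamma)x,t+\psi(\gamma))$ for some $\psi(\gamma)\in\T$. Since $\alpha$ is an action, $\psi$ is a homomorphism. This proves Theorem \ref{thm:torus}.
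\end{proof}

\end{document}
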